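\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\dd{\,{\rm d}}
\def\dx{{\rm d}x}
\def\ee{{\rm e}}
\def\eps{\varepsilon}
\def\half{\tfrac12}
\def\Wt{\widetilde{W}}
\def\Wh{\widehat{W}}

\begin{document}

\title[Diffusion Velocity and Blob Methods]{An Analysis of the Diffusion
Velocity and Blob Methods for Linear and Nonlinear Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study two deterministic particle methods for diffusion equations: the
force-based diffusion velocity method (Degond \& Mustieles, 1990) and the
energy-based blob method (Carrillo, Craig \& Patacchini, 2019). Their
convergence for the heat equation has been an open problem. We prove that both
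converge to smooth positive solutions of the periodic heat, Fokker--Planck and
porous medium equations, in every dimension, as soon as the number of neighbours
of a particle tends to infinity, however slowly. For the Gaussian kernel, a
polylogarithmic number of neighbours gives second-order accuracy. With a bounded
number of neighbours both methods fail, however large the bound.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Deterministic particle methods treat diffusion as a form of transport. The heat
equation is a continuity equation with velocity $-\nabla\log\rho$, and one
approximates $\rho$ by $N$ point masses which move with a regularised version of
this velocity. Such methods need neither a mesh nor random numbers. They were
developed for kinetic equations \cite{DM} and are now also used for sampling and
control \cite{Liu,CEHT}.

A sum of point masses has no logarithm, so a density must first be reconstructed
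by summing over the particles within a distance of order $h$. There are two
classical ways to continue. The \emph{diffusion velocity method} of Degond and
Mustieles \cite{DM} inserts the reconstructed density into the velocity. The
\emph{blob method} of Carrillo, Craig and Patacchini \cite{CCP} inserts it into
the entropy and follows the resulting gradient flow. In both cases the
velocities are finite sums over the particles.

For $\partial_t\rho=\Delta\rho^\gamma$ with $\gamma=2$, the two methods coincide
and reduce to a pair interaction. Convergence in this case goes back to
Oelschl\"ager \cite{Oel} and to Lions and Mas-Gallic \cite{LMG}; see also
\cite{CEHT}. Much less is known for other exponents. In \cite{CCP} the energies
are shown to $\Gamma$-converge for all $\gamma\ge1$, but the dynamics are
treated only for $\gamma\ge2$, and subject to a priori bounds on the
approximations. The regularised equation behind the diffusion velocity method is
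studied in \cite{LaMG}, and a related limit on the sphere in \cite{BPA}. As far
as we are aware, neither particle method has been proved to converge for the
heat equation, under any relation between $N$ and $h$.

We settle this question for smooth positive solutions on the torus. Our analysis
covers the blob method for all $\gamma\ge1$ and the diffusion velocity method
for $1\le\gamma\le3$, and it assumes no bounds on the approximations at positive
times. The decisive parameter is $n=Nh^d$, which measures the number of
neighbours of a particle. If the particles start on a grid, the $L^1$ error of
the reconstructed density is at most
\[
C\big(h^2+\exp(-c\,n^{2/d})\big)\qquad\text{or}\qquad C\big(h^2+n^{-s/d}\big),
\]
for the Gaussian kernel and for a class of compactly supported kernels,
respectively. Thus $n\to\infty$ is sufficient for convergence. We show that it
is also necessary.

Sections \ref{sec:model}--\ref{sec:weights} describe the equation, the methods
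and three auxiliary estimates, whose proofs are deferred to the appendix. The
force-based method is analysed in Section \ref{sec:F} and the energy-based
method in Section \ref{sec:E}. Section \ref{sec:n} discusses the choice of
particles and contains the negative results.

Our starting point is an idea of Luskin and Ortner \cite{LO}, who analysed
cluster summation rules in the quasicontinuum method for crystals. They rewrote
the approximate energy as the exact energy with altered weights. They then showed
that the discrepancy between these effective weights and the true volumes,
measured in the energy norm, governs the error and survives mesh refinement. We
apply this idea to moving particles. A particle of mass $m_i$, at which the
reconstructed density is $r_i$, has the effective weight $m_i/r_i$. In the
force-based method, the summation rule with these weights replaces the volume
integral in the dissipation. In the energy-based method, the excess entropy
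controls the error of the same rule. The weights obey bounds which hold for
every configuration, however disordered, and these take the place of pointwise
bounds on the density. On the other hand, no single weight exceeds a multiple of
$h^d$, and so a bounded number of neighbours cannot carry the required flux.

The other tools have well-known sources. Modulated energies and commutator
estimates are used for pair interactions in \cite{Oel,Ser}, the form of our
relative energy identity follows \cite{GLT}, and the use of high-order
approximate solutions is due to Strang \cite{Str}. For smoothed particle
hydrodynamics, the need for $n\to\infty$ was argued formally and numerically in
\cite{ZHL}, and a relative entropy analysis for $\gamma\ge2$, with an algebraic
relation between $N$ and $h$, was recently given in \cite{GSW}.

\begin{remark}
A third family of methods integrates a function of the reconstructed density
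over the whole domain, so that its velocities are no longer finite sums.
Convergence to weak solutions is known for this family, including for the heat
equation \cite{CEW,CESW,CJT}. Those proofs pass to particles through a
Wasserstein stability estimate, which requires $N$ to be exponentially large in a
negative power of $h$. We do not treat this family here.
\end{remark}

\subsection{The model problem}
\label{sec:model}
Let $\T=\R^d/\Z^d$, $d\ge1$, $\gamma\ge1$, $T>0$, and let $b$ be a smooth vector
field on $[0,T]\times\T$. We consider
\begin{equation}
\label{eq:pde}
\partial_t\rho+\nabla\cdot(\rho b)=\Delta\rho^\gamma,\qquad\rho(0)=\rho_0,
\end{equation}
where $\rho_0$ is a smooth, positive probability density. By the maximum
principle and classical parabolic theory, $\rho$ is smooth and positive on
$[0,T]\times\T$. We set
\[
\phi(r)=\log r\ \ (\gamma=1),\qquad
\phi(r)=\frac{r^{\gamma-1}}{\gamma-1}\ \ (\gamma>1),\qquad f(r)=r\phi(r).
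\]
Then \eqref{eq:pde} is the continuity equation with velocity
$b-\nabla f'(\rho)$.

We identify a density with the measure it defines, and we write $\dx$ for
Lebesgue measure. Constants $c,C>0$ never depend on $h$, on $N$, or on the masses
and positions of the particles.

\subsection{The particle approximations}
\label{sec:methods}
Let $W\ge0$ be a kernel on $\R^d$ with unit integral. Put
$\Wh(\xi)=\int W\ee^{-i\xi\cdot x}\,\dx$ and
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We admit two types of kernels.
\begin{itemize}
\item[(G)] $W(x)=\pi^{-d/2}\ee^{-|x|^2}$, so that $\Wh(\xi)=\ee^{-|\xi|^2/4}$.
\item[(C)] $W\in C^2$ is even and supported in the unit ball, and for some $s>0$,
\[
c\langle\xi\rangle^{-2s}\le\Wh(\xi)\le C\langle\xi\rangle^{-2s},\qquad
|\nabla\Wh(\xi)|\le C\langle\xi\rangle^{-2s-1}.
\]
\end{itemize}
In case (C), since $W$ is positive definite and of class $C^2$, we have $W(0)>0$
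and $2s>d+2$. For any kernel, the subscript $h$ denotes scaling and
periodisation: $W_h(x)=\sum_{z\in\Z^d}h^{-d}W((x+z)/h)$.

\begin{remark}
The Gaussian is the kernel used in the computations of \cite{CCP}. An example of
type (C) is Wendland's $C^2$ function for dimension $d+2$, used in dimension $d$.
For $d=2,3$ it is a multiple of $(1-|x|)_+^5(1+5|x|)$. Its $(d+2)$-dimensional
Fourier transform is bounded above and below by multiples of
$\langle\xi\rangle^{-d-5}$ \cite[Thm.~10.35]{Wen}, and it is a negative multiple
of $|\xi|^{-1}\partial_{|\xi|}\Wh$. Integration gives (C) with $2s=d+3$.
\end{remark}

Given masses $m_i>0$ with $\sum_{i=1}^Nm_i=1$ and positions $x_i\in\T$, we write
\[
\mu=\sum_im_i\delta_{x_i},\qquad r=W_h*\mu,\qquad r_i=r(x_i).
\]
Both methods have the form
\begin{equation}
\label{eq:ode}
\dot x_i=v(x_i),\qquad v=b-\nabla w[\mu].
\end{equation}
The force-based (diffusion velocity) method uses
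\begin{equation}
\label{eq:wF}
w[\mu]=f'(r),
\end{equation}
and the energy-based (blob) method uses
\begin{equation}
\label{eq:wE}
w[\mu]=\phi(r)+W_h*\big(\phi'(r)\mu\big).
\end{equation}
The latter is the first variation of $\E_h(\mu)=\int\phi(W_h*\mu)\dd\mu$. For the
heat equation, the two methods read
\[
\dot x_i=-\frac1{r_i}\sum_jm_j\nabla W_h(x_i-x_j)\quad\text{and}\quad
\dot x_i=-\sum_jm_j\Big(\frac1{r_i}+\frac1{r_j}\Big)\nabla W_h(x_i-x_j).
\]
Since $r_i\ge m_iW_h(0)>0$, solutions of \eqref{eq:ode} exist for all times and
are unique.

\subsection{Effective weights}
\label{sec:weights}
The effective weights, and the summation rule which they define, are
\[
\omega_i=m_i/r_i,\qquad\sigma=\sum_i\omega_i\delta_{x_i},\qquad
\text{so that}\quad\mu=r\sigma.
\]
For a kernel $K(x,y)$ and signed measures $\alpha,\beta$, we put
$K[\alpha,\beta]=\iint K\dd\alpha(x)\dd\beta(y)$. The kernel $W_h(x-y)$ gives an
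inner product $(\alpha,\beta)_h$ and the \emph{energy norm}
\[
\|\alpha\|_h^2=\sum_{\xi\in2\pi\Z^d}\Wh(h\xi)\,|\hat\alpha(\xi)|^2,\qquad
\hat\alpha(\xi)=\int\ee^{-i\xi\cdot x}\dd\alpha.
\]
As $0<\Wh\le1$, we have $\|W_h*\alpha\|_{L^2}\le\|\alpha\|_h$ for measures and
$\|\psi\|_h\le\|\psi\|_{L^2}$ for functions. The initial error is measured by
\[
E_0=\|\mu(0)-\rho_0\|_h.
\]

For a positive measure $\lambda$, let $|\alpha|_\lambda$ be the $L^2(\lambda)$
norm of the density of $\alpha$ with respect to $\lambda$. Let
$\Wt(x)=\ee^{-|x|^2/2}$, and note that
$(1+|x|)W+|x||\nabla W|\le C\Wt$ for both types of kernels.

\begin{lemma}
\label{lem:weights}
For $h\le1$ and every particle configuration, $\lambda=\sigma+\dx$ satisfies
\begin{equation}
\label{eq:spread}
\lambda(B)\le Ch^d\qquad\text{for all balls $B$ of radius $h$.}
\end{equation}
Any positive measure with property \eqref{eq:spread} satisfies
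$\lambda(\T)+\sup\Wt_h*\lambda\le C$, and
\begin{align}
\label{eq:schur}
&|K[\alpha,\beta]|\le C|\alpha|_\lambda|\beta|_\lambda\qquad
\text{if }|K(x,y)|\le\Wt_h(x-y),\\
\label{eq:trace}
&\|\alpha\|_h\le C|\alpha|_\lambda,\qquad
\|W_h*\alpha\|_{L^2(\lambda)}\le C\|\alpha\|_h.
\end{align}
\end{lemma}

Unless stated otherwise, $\lambda=\sigma+\dx$ from now on. For a smooth function
$a$ and a smooth vector field $u$, we define
\[
K_a(x,y)=\frac{a(x)-a(y)}{h}\,W_h(x-y),\qquad
G_u(x,y)=\big(u(x)-u(y)\big)\cdot\nabla W_h(x-y).
\]
Both are bounded by $C\Wt_h(x-y)$, and $G_u$ is symmetric. To treat the two types
of kernels together, we set
\[
\|\alpha\|_{h,\eps}^2=\|\alpha\|_h^2+\eps|\alpha|_\lambda^2,\qquad
L(\eps)=1\ \text{ for (C)},\qquad L(\eps)=\log(1/\eps)\ \text{ for (G)}.
\]

\begin{lemma}
\label{lem:comm}
Let $J\ge4$, let $\lambda$ satisfy \eqref{eq:spread}, and let $a,u$ range over a
bounded subset of $C^\infty(\T)$. There is $h_0>0$ such that, for $h\le h_0$ and
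$h^J\le\eps\le1/3$,
\begin{align}
\label{eq:mult}
\|a\alpha\|_{h,\eps}&\le C\|\alpha\|_{h,\eps},\\
\label{eq:comm}
|K_a[\alpha,\beta]|+|G_u[\alpha,\beta]|&\le
CL(\eps)\|\alpha\|_{h,\eps}\|\beta\|_{h,\eps}.
\end{align}
The constant $C$ is independent of $J$ and involves a fixed number of derivatives
of $a$ and $u$. In case (C), one may also take $\eps=0$.
\end{lemma}

We shall compare the particles with a slightly corrected density.

\begin{lemma}
\label{lem:corr}
For either method and every $J\ge4$, there are, for $h\le h_0(J)$, a smooth
positive probability density $\bar\rho$ and a smooth vector field $R$ such that
$\bar\rho(0)=\rho_0$,
\begin{equation}
\label{eq:approx}
\partial_t\bar\rho+\nabla\cdot(\bar\rho u)=0,\qquad
u=b-\nabla w[\bar\rho]+R,\qquad\|R\|_{L^\infty}\le h^J.
\end{equation}
Moreover, $\bar\rho-\rho$ and $u-b+\nabla f'(\rho)$ are $O(h^2)$ in every $C^l$
norm.
\end{lemma}

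Throughout Sections \ref{sec:F} and \ref{sec:E}, we assume $h\le h_0(J)$ and
write
\[
\bar r=W_h*\bar\rho,\qquad\nu=\mu-\bar\rho,\qquad\zeta=r-\bar r=W_h*\nu.
\]
Since $\bar\rho$ and $u$ converge in $C^\infty$ to limits which do not depend on
$J$, the constants in our differential inequalities do not depend on $J$ once
$h_0(J)$ is small enough.

Each analysis will lead to a function $Y\ge h^J$ with $Y(0)\le C$ and
\begin{equation}
\label{eq:osgood}
Y'\le C_1L\big(\min(Y,1/3)\big)\,Y.
\end{equation}
This implies
\begin{equation}
\label{eq:osgood2}
\sup_{[0,T]}Y\le C\,Y(0)^\vartheta,\qquad\vartheta=1\ \text{ for (C)},\qquad
\vartheta=\ee^{-C_1T}\ \text{ for (G)}.
\end{equation}
In case (C) this is Gronwall's lemma. In case (G), we compare $Y$ with the
solution $Z=A\,(Y(0)/A)^{\exp(-C_1t)}$ of $Z'=C_1Z\log(A/Z)$, where the constant
$A\ge1$ is so large that $Z\le A/3$ on $[0,T]$. Since $\vartheta$ is independent
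of $J$, we may fix $J\ge4/\vartheta$ at the end.

\section{The force-based method}
\label{sec:F}
We begin with \eqref{eq:wF}, whose analysis is the shorter of the two. For the
heat equation, a direct computation gives
\begin{equation}
\label{eq:F:diss}
\half\frac{\rm d}{{\rm d}t}\|\mu\|_h^2=-\int|\nabla r|^2\dd\sigma.
\end{equation}
This is the usual $L^2$ identity, with the volume integral on the right replaced
by the summation rule $\sigma$. We now derive a relative version of it for
$1\le\gamma\le3$.

By \eqref{eq:ode} and \eqref{eq:approx}, and since $\nabla W_h$ is odd,
\begin{align}
\notag
\half\frac{\rm d}{{\rm d}t}\|\nu\|_h^2
&=\int u\cdot\nabla\zeta\dd\nu+\int(v-u)\cdot\nabla\zeta\dd\mu\\
\label{eq:F:id}
&=\half G_u[\nu,\nu]+\int r(v-u)\cdot\nabla\zeta\dd\sigma.
\end{align}
At the particles we have
\[
r(v-u)=-\gamma r^{\gamma-1}\nabla\zeta
-\gamma r\big(r^{\gamma-2}-\bar r^{\gamma-2}\big)\nabla\bar r-rR.
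\]
The first term on the right is dissipative. By Young's inequality, the last
integral in \eqref{eq:F:id} is therefore at most
\[
C\int r^{3-\gamma}\Big(\big(r^{\gamma-2}-\bar r^{\gamma-2}\big)^2+|R|^2\Big)
\dd\sigma.
\]
We claim that, for all $r>0$,
\[
r^{3-\gamma}\big(r^{\gamma-2}-\bar r^{\gamma-2}\big)^2\le C\zeta^2,\qquad
r^{3-\gamma}\le C(1+\zeta^2).
\]
For $\half\min\bar r\le r\le2\max\bar r$, this follows from the mean value
theorem. For all other $r$ we have $\zeta^2\ge c(1+r^2)$, while the left-hand
sides are at most $C(r^{\gamma-1}+r^{3-\gamma})\le C(1+r^2)$, because
$1\le\gamma\le3$.

Now the bound on the weights enters. By \eqref{eq:trace},
\begin{equation}
\label{eq:F:zeta}
\int\zeta^2\dd\sigma\le C\|\nu\|_h^2,\qquad
|\nu|_\lambda^2=\int r^2\dd\sigma+\int\bar\rho^2\,\dx\le C\big(1+\|\nu\|_h^2\big).
\end{equation}
Put $Y=\|\nu\|_h^2+h^J$. We have shown that the last integral in \eqref{eq:F:id}
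is at most $CY$. With $\eps=\min(Y,1/3)$, the second inequality in
\eqref{eq:F:zeta} gives $\|\nu\|_{h,\eps}^2\le CY$, and so
$|G_u[\nu,\nu]|\le CL(\eps)Y$ by \eqref{eq:comm}. Hence \eqref{eq:osgood} holds,
with $Y(0)=E_0^2+h^J$. We apply \eqref{eq:osgood2} with $J\ge4/\vartheta$, and we
recall that $\bar\rho-\rho$ and $\bar r-\rho$ are $O(h^2)$. This proves the
following result.

\begin{theorem}
\label{th:F}
Let $1\le\gamma\le3$ and $M>0$. There are $C,h_0>0$ and $\vartheta\in(0,1]$, with
$\vartheta=1$ in case {\rm(C)}, such that every solution of \eqref{eq:ode},
\eqref{eq:wF} with $h\le h_0$ and $E_0\le M$ satisfies
\[
\sup_{0\le t\le T}\big(\|\mu-\rho\|_h+\|r-\rho\|_{L^2}\big)\le
C\big(h^2+E_0^\vartheta\big).
\]
\end{theorem}

\begin{remark}
The argument does not use ellipticity. Let $A(t,x)$ be smooth, symmetric and
positive semidefinite, let $\rho$ be a smooth positive solution of
$\partial_t\rho+\nabla\cdot(\rho b)=\nabla\cdot(A\nabla\rho)$, and let
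$v=b-A\nabla r/r$. With $\bar\rho=\rho$ and $u=b-A\nabla\log\rho$, we have
\[
r(v-u)=-A\nabla\zeta-A(\nabla\bar r-r\nabla\log\rho),\qquad
|\nabla\bar r-r\nabla\log\rho|\le C(|\zeta|+h^2).
\]
Young's inequality for the form $A$ bounds the last integral in \eqref{eq:F:id}
by $C(\|\nu\|_h^2+h^4)$. For kernels of type (C), Theorem \ref{th:F} therefore
holds for this equation as well.
\end{remark}

\section{The energy-based method}
\label{sec:E}
The difficulty with \eqref{eq:wE} is that $\phi$ is concave for $\gamma<2$. It is
then not even obvious that the uniform density minimises $\E_h$. To see why it
does, we expand the squares and use $\sum_jm_jW_h(x_i-x_j)=r_i$ to obtain
\begin{equation}
\label{eq:E:volume}
1-\sum_i\omega_i=\|\sigma-\dx\|_h^2+\half\sum_{i,j}m_im_jW_h(x_i-x_j)
\Big(\frac1{r_i}-\frac1{r_j}\Big)^2.
\end{equation}
For $\gamma=1$, the inequality $\log r\ge1-1/r$ then yields
$\E_h(\mu)\ge\|\sigma-\dx\|_h^2$. The excess entropy thus controls the error of
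the summation rule. The consequence $\sum_i\omega_i\le1$ of \eqref{eq:E:volume}
can also be read off from the maximum diversity theorem of Leinster, Meckes and
Roff \cite{LM,LR}. What we need is a quantitative version of it for a variable
background density.

\subsection{Analysis of the energy}
\label{sec:E:static}
In this subsection, $\bar\rho$ may be any smooth positive probability density. We
write $g(r)=r\phi'(r)=r^{\gamma-1}$ and
\[
\bar w=w[\bar\rho],\quad\bar a=\phi'(\bar r),\quad\bar g=g(\bar r),\quad
\bar g'=g'(\bar r),\quad\bar\sigma=(\bar\rho/\bar r)\,\dx,\quad
\eta=\sigma-\bar\sigma.
\]
Then $|\eta|\le C\lambda$, and
\begin{equation}
\label{eq:E:split}
\nu=\bar r\eta+\zeta\sigma.
\end{equation}
We shall compare the relative energy
\[
H=\E_h(\mu)-\E_h(\bar\rho)-\int\bar w\dd\nu
\]
with the error functional
\[
Q=\int F\dd\sigma+\|\eta\|_h^2,\qquad F=f(r)-f(\bar r)-f'(\bar r)\zeta.
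\]
Let $r_*=2\max\bar r$. Since $f''(r)=\gamma r^{\gamma-2}$, we have
\begin{equation}
\label{eq:E:F}
c\zeta^2\le F\le C\zeta^2\quad\text{if }r\le r_*,\qquad
F\ge c\,r^\gamma\quad\text{if }r\ge r_*.
\end{equation}
In particular, $F\ge c\min(\zeta^2,|\zeta|)$.

We use one estimate repeatedly. Let $K$ be one of the kernels $W_h$, $K_a$, $G_u$,
let $c_1,c_2$ be bounded in $C^\infty$, and let $h^J\le\eps\le1/3$. Then
\begin{equation}
\label{eq:E:bilinear}
\big|K[c_1\eta,c_2\eta]\big|+\big|K[c_1\eta,c_2\zeta\sigma]\big|\le
CL(\eps)(Q+\eps),
\end{equation}
and the factor $L(\eps)$ may be omitted if $K=W_h$. Indeed,
$|\eta|_\lambda\le C$ and \eqref{eq:mult} give
$\|c_j\eta\|_{h,\eps}^2\le C(Q+\eps)$. We split $\zeta=\zeta_1+\zeta_2$, where
$\zeta_1=\zeta$ if $|\zeta|\le1$ and $\zeta_1=0$ otherwise. By \eqref{eq:trace},
$\|c_2\zeta_1\sigma\|_{h,\eps}^2\le C\int\zeta_1^2\dd\sigma\le CQ$. The first
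term of \eqref{eq:E:bilinear} and the contribution of $\zeta_1$ are now bounded by
\eqref{eq:comm}, or by the Cauchy--Schwarz inequality if $K=W_h$. The
contribution of $\zeta_2$ is at most
$C\sup(\Wt_h*\lambda)\int|\zeta_2|\dd\sigma\le CQ$.

Next, we rewrite $H$ in terms of the weights. By the definition of $\bar w$,
\[
H=\int\big(\phi(r)-\phi(\bar r)\big)\dd\mu-\int\bar g\zeta\dd\bar\sigma.
\]
Using $r(\phi(r)-\phi(\bar r))=F+\bar g\zeta$ and \eqref{eq:E:split}, we find
\begin{equation}
\label{eq:E:H}
H=\int F\dd\sigma+\int\bar g\zeta\dd\eta
=\int F\dd\sigma+(\bar g\eta,\bar r\eta)_h+(\bar g\eta,\zeta\sigma)_h.
\end{equation}
Hence $H\le C(Q+h^J)$, by \eqref{eq:E:bilinear}.

For a lower bound, put $\tilde\eta=\bar r\eta$ and $a=\bar a^{1/2}$. Since
$\bar g=\bar a\bar r$,
\begin{align}
\label{eq:E:move1}
(\bar g\eta,\bar r\eta)_h&=\|a\tilde\eta\|_h^2+hK_a[a\tilde\eta,\tilde\eta],\\
\label{eq:E:move2}
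(\bar g\eta,\zeta\sigma)_h&=I+hK_{\bar a}[\tilde\eta,\zeta\sigma],\qquad
I=\int\bar a\zeta\,(W_h*\tilde\eta)\dd\sigma.
\end{align}
The term $I$ is of the same size as $Q$, so we must show that it almost has a
sign. Let $z=\bar r/r$ at the particles, and indicate arguments by subscripts. We
have $\tilde\eta=z\mu-\bar\rho$ and $\zeta\sigma=(1-z)\mu$. At a particle $x$,
\[
(W_h*\tilde\eta)(x)=W_h*(z\mu)(x)-z_xr_x=\int W_h(x-y)(z_y-z_x)\dd\mu(y).
\]
Consequently,
\[
I=\iint W_h(x-y)\,\bar a_x\,\chi(x,y)\dd\mu\dd\mu,\qquad
\chi(x,y)=(1-z_x)(z_y-z_x).
\]
We write $\bar a_x=\min(\bar a_x,\bar a_y)+(\bar a_x-\bar a_y)_+$. The first part
is symmetric and makes a nonnegative contribution, because
$\chi(x,y)+\chi(y,x)=(z_x-z_y)^2$. For the second part, we claim that
\begin{equation}
\label{eq:E:chi}
\chi(x,y)\,r_xr_y\ge-CF_y.
\end{equation}
We may assume $\chi(x,y)<0$, which means that $z_x$ lies between $1$ and $z_y$.
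Then
\[
|1-z_x|\,r_x=\bar r_x\Big|\frac1{z_x}-1\Big|\le\bar r_x\Big|\frac1{z_y}-1\Big|
\le C|\zeta_y|,\qquad|z_y-z_x|\,r_y\le|\zeta_y|.
\]
This proves \eqref{eq:E:chi} if $r_y\le r_*$. If $r_y>r_*$, then $z_y<z_x<1$, and
$|\chi|r_xr_y\le z_xr_xr_y=\bar r_xr_y\le CF_y$. So \eqref{eq:E:chi} holds in all
cases. Since $W_h(x-y)|\bar a_x-\bar a_y|\le Ch\Wt_h(x-y)$, Lemma
\ref{lem:weights} gives
\[
I\ge-Ch\iint\Wt_h(x-y)F_y\dd\sigma\dd\sigma\ge-ChQ.
\]

We estimate the commutators in \eqref{eq:E:move1} and \eqref{eq:E:move2} by
\eqref{eq:E:bilinear} with $\eps=h^J$, and obtain
\[
H\ge\int F\dd\sigma+\|a\tilde\eta\|_h^2-ChL(h^J)(Q+h^J).
\]
By \eqref{eq:mult}, $\|\eta\|_h^2\le C\|a\tilde\eta\|_h^2+Ch^J$. Since
$hL(h^J)\to0$, we arrive, for $h\le h_0$, at the two-sided estimate
\begin{equation}
\label{eq:E:twosided}
cQ-Ch^J\le H\le C(Q+h^J).
\end{equation}

It remains to relate $Q$ to more familiar errors. From \eqref{eq:E:split},
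\[
\|\zeta\|_{L^1}\le\|\bar r\eta\|_h+\int|\zeta|\dd\sigma\le C(Q+h^J)^{1/2}+CQ.
\]
Since also $\|\zeta\|_{L^1}\le2$, it follows that
\begin{equation}
\label{eq:E:L1}
\|r-\bar r\|_{L^1}^2\le C(Q+h^J).
\end{equation}
Conversely, suppose that $\|\nu\|_h\le M$, and that either $\gamma\le2$ or
$\max_ir_i\le M$. Then $F\le C\zeta^2$ at the particles. The inequalities
\eqref{eq:F:zeta} hold for any configuration. Applying them, together with
\eqref{eq:trace} and \eqref{eq:mult}, to $\eta=\bar r^{-1}(\nu-\zeta\sigma)$, we
obtain
\begin{equation}
\label{eq:E:init}
Q\le C\big(\|\nu\|_h^2+h^J\big).
\end{equation}

\subsection{Analysis of the dynamics}
\label{sec:E:dyn}
We now take $\bar\rho$ and $u$ from Lemma \ref{lem:corr}, and we write $G=G_u$ and
$D_t=\partial_t+u\cdot\nabla$. The rate of change of $\E_h$ under transport by $u$
is
\[
S(\mu)=\int u\cdot\nabla w[\mu]\dd\mu=G[g(r)\sigma,r\sigma],\qquad
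S(\bar\rho)=G[\bar g\bar\sigma,\bar r\bar\sigma].
\]
Differentiating the three terms of $H$, we find
\[
H'=S(\mu)-S(\bar\rho)-\int D_t\bar w\dd\nu
+\int(v-u)\cdot\nabla\big(w[\mu]-\bar w\big)\dd\mu.
\]
Since $v-u=-\nabla(w[\mu]-\bar w)-R$, the last integral is at most
$\frac14\|R\|_{L^\infty}^2$. Thus
\begin{equation}
\label{eq:E:dH}
H'\le\Sigma+h^{2J},\qquad\Sigma=S(\mu)-S(\bar\rho)-\int D_t\bar w\dd\nu.
\end{equation}

We show that $\Sigma$ contains no terms which are linear in the error. For smooth
$\psi$, equation \eqref{eq:approx} gives
\[
D_t\big(W_h*(\psi\bar\rho)\big)=\int G(\cdot,y)\psi(y)\bar\rho(y)\dd y
+W_h*(\bar\rho D_t\psi).
\]
In particular, $D_t\bar r=q:=\int G(\cdot,y)\bar\rho(y)\dd y$. The function
$q=u\cdot\nabla\bar r-W_h*\nabla\cdot(u\bar\rho)$ is bounded in $C^\infty$. Hence
\[
D_t\bar w=\bar aq+\int G(\cdot,y)\bar a(y)\bar\rho(y)\dd y
+W_h*\big(\bar\rho\,\phi''(\bar r)q\big).
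\]
Using \eqref{eq:E:split}, the symmetry of $G$, and
$\bar r\phi''(\bar r)=\bar g'-\bar a$, we deduce
\[
\int D_t\bar w\dd\nu=G[\bar g\eta+\bar a\zeta\sigma,\bar r\bar\sigma]
+G[\bar g\bar\sigma,\bar r\eta+\zeta\sigma]
+G[(\bar g'-\bar a)\zeta\bar\sigma,\bar r\bar\sigma].
\]
On the other hand, with the Taylor remainder
\[
P(x,y)=g(r_x)r_y-\bar g_x\bar r_y-\bar g'_x\bar r_y\zeta_x-\bar g_x\zeta_y,
\]
we have
\[
S(\mu)=\iint GP\dd\sigma\dd\sigma+G[\bar g\sigma,\bar r\sigma]
+G[\bar g'\zeta\sigma,\bar r\sigma]+G[\bar g\sigma,\zeta\sigma].
\]
We subtract, use $\sigma=\bar\sigma+\eta$, and set $c_1=(\bar g'-\bar a)q$. The
result is
\begin{equation}
\label{eq:E:Sigma}
\Sigma=\iint GP\dd\sigma\dd\sigma+G[\bar g\eta,\bar r\eta]
+G[\bar g\eta,\zeta\sigma]+G[\bar r\eta,\bar g'\zeta\sigma]+\int c_1\zeta\dd\eta.
\end{equation}

The last term equals $(c_1\eta,\bar r\eta)_h+(c_1\eta,\zeta\sigma)_h$. All terms
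but the first are therefore covered by \eqref{eq:E:bilinear}. For the first term,
we observe that
\[
|P(x,y)|\le C(F_x+F_y).
\]
If $r_x$ and $r_y$ both lie in $[\half\min\bar r,r_*]$, this follows from Taylor's
theorem and \eqref{eq:E:F}. Otherwise, \eqref{eq:E:F} gives
$F_x+F_y\ge c(1+r_x^\gamma+r_y^\gamma)$, while Young's inequality gives
$|P|\le C(1+r_x^\gamma+r_y^\gamma)$. By Lemma \ref{lem:weights}, the first term
of \eqref{eq:E:Sigma} is thus at most $CQ$. Altogether,
\[
H'\le CL(\eps)(Q+\eps)\qquad\text{for all }\eps\in[h^J,1/3].
\]

By \eqref{eq:E:twosided}, there is a constant $C_2$ such that $Y=H+C_2h^J$
satisfies $cQ+h^J\le Y\le C(Q+h^J)$. The choice $\eps=\min(Y,1/3)$ gives
\eqref{eq:osgood}, and \eqref{eq:E:init} gives $Y(0)\le C(E_0^2+h^J)$. We combine
\eqref{eq:osgood2} with \eqref{eq:E:L1} and with $\|\bar\sigma-\dx\|_h\le Ch^2$.
This proves our second result.

\begin{theorem}
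\label{th:E}
Let $\gamma\ge1$ and $M>0$. There are $C,h_0>0$ and $\vartheta\in(0,1]$, with
$\vartheta=1$ in case {\rm(C)}, such that the following holds. Let $h\le h_0$ and
$E_0\le M$. If $\gamma>2$, assume also that $\max_ir_i(0)\le M$. Then the solution
of \eqref{eq:ode}, \eqref{eq:wE} satisfies
\[
\sup_{0\le t\le T}\big(\|r-\rho\|_{L^1}+\|\sigma-\dx\|_h\big)\le
C\big(h^2+E_0^\vartheta\big).
\]
\end{theorem}

The $1$-Wasserstein distance between $\mu$ and $r$ is at most $Ch$. Both theorems
therefore also give convergence of the particle measure $\mu$ itself.

\subsection{Long times}
In sampling, one takes $\gamma=1$ and $b=-\nabla V$, with a smooth potential $V$
independent of $t$. The aim is to approximate the probability density
$\rho_\infty\propto\ee^{-V}$, to which $\rho(t)$ converges smoothly as
$t\to\infty$. Let $h\to0$ and $E_0\to0$.

The functional $\F_h(\mu)=\E_h(\mu)+\int V\dd\mu$ is nonincreasing along
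\eqref{eq:ode}, and $w[\rho_\infty]+V$ is constant up to $O(h^2)$. We apply
\eqref{eq:E:twosided} and \eqref{eq:E:L1} with $\bar\rho=\rho_\infty$ and $J=4$.
For $t\ge T$, this gives
\[
\|r(t)-\rho_\infty\|_{L^1}^2\le C\big(\F_h(\mu(T))-\F_h(\rho_\infty)\big)+Ch^2,
\]
where $C$ is independent of $T$. With $\bar\rho$ from Lemma \ref{lem:corr}, we
also have $\F_h(\mu)=H+\F_h(\bar\rho)+\int(\bar w+V)\dd\nu$. At time $T$, the
first and last terms tend to zero by Section \ref{sec:E:dyn}. The right-hand side
of the display therefore tends to $C\int\rho(T)\log(\rho(T)/\rho_\infty)\,\dx$,
which is arbitrarily small for large $T$. Using Theorem \ref{th:E} on $[0,T]$, we
obtain convergence which is uniform in time.

\begin{corollary}
Let $\gamma=1$ and $b=-\nabla V$. If $h\to0$ and $E_0\to0$, the energy-based
method satisfies $\sup_{t\ge0}\|r(t)-\rho(t)\|_{L^1}\to0$.
\end{corollary}

\section{The number of neighbours}
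\label{sec:n}
Theorems \ref{th:F} and \ref{th:E} reduce convergence to a condition on the
initial particles. We now express this condition in terms of $n=Nh^d$.

\subsection{Example 1: uniform grids}
\label{sec:n:grid}
Let $1/\ell$ be an integer, and suppose that $n=(h/\ell)^d\ge1$. We place the
particles at the $N=\ell^{-d}$ points of $\ell\Z^d/\Z^d$, with masses proportional
to $\rho_0(x_i)$. Then $\mu(0)=\kappa\rho_0\pi_\ell$, where
$\pi_\ell=\ell^d\sum_i\delta_{x_i}$. By Poisson summation, $\kappa=1+O(\ell^l)$
for every $l$, and
\[
\|\pi_\ell-\dx\|_h^2=\sum_{j\in\Z^d\setminus\{0\}}\Wh(2\pi n^{1/d}j).
\]
The measure $\lambda=\pi_\ell+\dx$ satisfies \eqref{eq:spread}, and so $r(0)\le C$.
We apply \eqref{eq:mult} to
$\mu(0)-\rho_0=\kappa\rho_0(\pi_\ell-\dx)+(\kappa-1)\rho_0$. This gives
$E_0\le Cn^{-s/d}$ in case (C), and
$E_0\le C\exp(-\pi^2n^{2/d}/2)+C_lh^l$, for every $l$, in case (G). For both
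methods, in their respective ranges of $\gamma$, we conclude that
\begin{equation}
\label{eq:n:rates}
\sup_{0\le t\le T}\|r-\rho\|_{L^1}\le
\begin{cases}
C\big(h^2+n^{-s/d}\big)&\text{in case (C)},\\[1mm]
C\big(h^2+\exp(-c\,n^{2/d})\big)&\text{in case (G)}.
\end{cases}
\end{equation}
With the Gaussian, $N=O(h^{-d}|\log h|^{d/2})$ particles suffice for an error of
order $h^2$. In particular, the choice $h=\ell^{0.99}$ made in the experiments of
\cite{CCP} gives second-order convergence in our setting.

\begin{remark}
If $\rho_0$ is merely a probability density, we may apply \eqref{eq:n:rates} to
smooth positive approximations of it. Equation \eqref{eq:pde} is a contraction in
$L^1$. A diagonal argument therefore gives convergence to its generalised
solution for any grids with $h\to0$ and $n\to\infty$, provided that the
approximation of $\rho_0$ is refined slowly enough. This argument gives no rate.
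\end{remark}

\subsection{Example 2: random particles}
Let $m_i=1/N$, and draw the $x_i(0)$ independently from $\rho_0$. Then
\[
\mathbb{E}E_0^2=\big(W_h(0)-\|\rho_0\|_h^2\big)/N\le C/n.
\]
On the event $E_0>1$, we use the trivial bound $\|r-\rho\|_{L^1}\le2$. For the
force-based method with $\gamma\le3$ and the energy-based method with
$\gamma\le2$, Jensen's inequality gives
\[
\mathbb{E}\sup_{0\le t\le T}\|r-\rho\|_{L^1}\le C\big(h^2+n^{-\vartheta/2}\big).
\]
Once again, $n\to\infty$ suffices.

\subsection{Example 3: a bounded number of neighbours}
Finally, we fix $n_0$ and suppose that $n\le n_0$. We first show that the
reconstructed density cannot converge, wherever the particles are.

Choose a Schwartz function $\chi\ge0$ with unit integral and
$\hat\chi\in C_c^\infty$, and a radius $k$ with $\int_{|x|\le k}\chi\ge3/4$. Let
$\Omega$ be the union of the balls of radius $k\beta h$ around the particles. If
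$\beta=\beta(n_0)>0$ is small enough, then $|\Omega|\max\rho\le1/4$. Integrating
over $\Omega$, we see that $\|\chi_{\beta h}*(\mu-\rho)\|_{L^1}\ge1/2$. Since
$\Wh$ is smooth and positive, $\hat\chi(\beta\,\cdot)/\Wh$ is the Fourier
transform of a Schwartz function $\psi$, and $\chi_{\beta h}=\psi_h*W_h$. Hence
\begin{equation}
\label{eq:n:L1}
\|r-\rho\|_{L^1}\ge\big(2\|\psi\|_{L^1}\big)^{-1}-Ch^2.
\end{equation}

In the energy norm we can identify the dependence on $n$, by an argument taken
from \cite[Ch.~5]{Mon}. The Fej\'er kernel of order $k$ on $\T$ is nonnegative,
equals $k^d$ at the origin, and has Fourier coefficients in $[0,1]$. Therefore
\[
\sum_{|\xi|_\infty<2\pi k}|\hat\mu(\xi)|^2\ge k^d\sum_im_i^2\ge k^d/N.
\]
Let $k$ be the smallest integer with $k^d\ge N(1+\|\rho\|_{L^2})^2$. Then the sum
of $|\hat\mu-\hat\rho|^2$ over the same frequencies is at least $1$, and
$hk\le Cn^{1/d}$. In case (C) this gives, for all $n$,
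\begin{equation}
\label{eq:n:sharp}
\|\mu-\rho\|_h\ge c(1+n)^{-s/d}.
\end{equation}
The power of $n$ obtained from Theorem \ref{th:F} and Example 1 is thus optimal in
this norm.

One might still hope that $\mu$ converges weakly. We show that this fails as
well. Let $\gamma=1$ and $b=0$. Fix a smooth probability density $\varphi$
supported in the unit ball, and for $0<\tau<1/4$ let
\[
\rho_0=(1-\tau)\varphi_\tau+\tau.
\]
We use the particles of Example 1, with $1\le n\le n_0$. Let $\mathcal I$ be the
set of those which start within a distance $\tau$ of the origin. If $h$ is small,
depending on $\tau$, then
\[
\#\mathcal I\le CN\tau^d,\quad\sum_{i\notin\mathcal I}m_i\le2\tau,\quad
m_i\ge\frac{\rho_0(x_i(0))}{2N},\quad r_i(0)\le C\rho_0(x_i(0))\le C\tau^{-d},
\]
with constants independent of $\tau$. Let $|x|$ denote the distance to the origin
in $\T$, and put $X(t)=\sum_{i\in\mathcal I}m_i|x_i(t)|$. We claim that
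\begin{equation}
\label{eq:n:action}
\int_0^T|X'|^2\dd t\le C_*,
\end{equation}
where $C_*$ depends on $n_0$ but not on $\tau$.

For the force-based method, $m_i\dot x_i=-\omega_i\nabla r(x_i)$ and
$\omega_i\le h^d/W(0)$. Hence
\[
|X'|^2\le\Big(\sum_{i\in\mathcal I}\omega_i\Big)\int|\nabla r|^2\dd\sigma
\le Cn_0\tau^d\int|\nabla r|^2\dd\sigma.
\]
Now \eqref{eq:n:action} follows from \eqref{eq:F:diss} and
$\|\mu(0)\|_h^2=\sum_im_ir_i(0)\le C\tau^{-d}$. For the energy-based method,
$r_i(T)\ge m_iW(0)h^{-d}\ge c\rho_0(x_i(0))/n_0$. Hence
\[
\int_0^T|X'|^2\dd t\le\int_0^T\sum_im_i|\dot x_i|^2\dd t
=\sum_im_i\log\frac{r_i(0)}{r_i(T)}\le\log(Cn_0).
\]

The functions which satisfy \eqref{eq:n:action} and $|X|\le\sqrt d$ form a compact
subset $\mathcal K$ of $C[0,T]$. Suppose that $\mu(t)\rightharpoonup\rho(t)$ for
all $t\in[0,T]$, along some sequence $h\to0$. Then
$t\mapsto\int|x|\rho(t,x)\,\dx$ lies within a distance $2\sqrt d\,\tau$ of
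$\mathcal K$. If this happened for arbitrarily small $\tau$, the first moment
$X_0(t)$ of the periodic heat kernel would belong to $\mathcal K$. Since
$X_0(0)=0$, the Cauchy--Schwarz inequality would give $X_0(t)=o(\sqrt t)$ as
$t\to0$. This is false, because $X_0(t)/\sqrt t$ has a positive limit. Together
with \eqref{eq:n:rates} and \eqref{eq:n:L1}, this proves our last result.

\begin{theorem}
\label{th:n}
Consider either method, in the range of $\gamma$ given in Theorem \ref{th:F} or
\ref{th:E}, with the initial particles of Example 1, and let $h\to0$.
\begin{itemize}
\item[(i)] We have $\sup_{[0,T]}\|r-\rho\|_{L^1}\to0$ if and only if
$Nh^d\to\infty$.
\item[(ii)] Let $\gamma=1$ and $b=0$. For every $n_0$ there is a smooth positive
datum $\rho_0$ such that, along no sequence with $1\le Nh^d\le n_0$, does $\mu(t)$
converge weakly to $\rho(t)$ for all $t\in[0,T]$.
\end{itemize}
\end{theorem}

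\section{Conclusion}
The diffusion velocity method and the blob method converge for the heat equation,
and for its nonlinear relatives, precisely when the number of neighbours tends to
infinity. An arbitrarily slow growth of this number is enough, and no fixed value
is. Both facts come from the effective weights $m_i/r_i$ which the density
reconstruction assigns to the particles.

Our analysis leaves three questions open.

First, the constants depend on a positive lower bound for $\rho$. We have no rates
for solutions with a free boundary, nor on the whole space, where the particles
thin out in the tails.

Second, the commutator estimate \eqref{eq:comm} uses the decay of $\nabla\Wh$.
Positivity of $\Wh$ alone does not give this decay, and we do not know whether it
is enough for convergence.

Third, we have treated neither the force-based method for $\gamma>3$ nor the fast
diffusion range $\gamma<1$. In these cases, particles with a very small
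reconstructed density produce terms which our estimates do not absorb.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:weights}}
Since $W(0)>0$, there are $c_0>0$ and $0<c_1<1/4$ with $W\ge c_0$ for
$|x|\le2c_1$. Let $B$ be a ball of radius $c_1h$. Every particle in $B$ has
$r_i\ge c_0h^{-d}\mu(B)$, and therefore $\sigma(B)\le h^d/c_0$. A ball of radius
$h$ is covered by a bounded number of such balls, which proves
\eqref{eq:spread}.

Now let $\lambda$ satisfy \eqref{eq:spread}. We extend $\lambda$ periodically,
tile $\R^d$ by cubes of diameter $h$, and sum the Gaussian over the cubes. This
gives $\Wt_h*\lambda\le C$, and integration over $\T$ gives $\lambda(\T)\le C$.
Inequality \eqref{eq:schur} is Schur's test, and the choice $K=W_h$ gives the
first part of \eqref{eq:trace}. For the second part, let $\psi=W_h*\alpha$. Then
\[
\|\psi\|_{L^2(\lambda)}^2=(\alpha,\psi\lambda)_h\le\|\alpha\|_h\|\psi\lambda\|_h
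\le C\|\alpha\|_h\|\psi\|_{L^2(\lambda)}.
\]

\subsection{Proof of Lemma \ref{lem:comm}}
We expand $a$, and each component of $u$, in the functions
$e_k(x)=\ee^{ik\cdot x}$, $k\in2\pi\Z^d$. Write $p_0=h\xi$ and $p_1=h\xi+hk$. For a
single mode,
\begin{equation}
\label{eq:app:mult}
\|e_k\alpha\|_h^2=\sum_\xi\Wh(p_1)|\hat\alpha(\xi)|^2,
\end{equation}
and the forms in \eqref{eq:comm} become
\begin{equation}
\label{eq:app:form}
\sum_\xi\frac{\theta(p_0)-\theta(p_1)}{h}\,
\overline{\hat\alpha(\xi+k)}\,\hat\beta(\xi).
\end{equation}
Here $\theta(p)=\Wh(p)$ for $K_a$, and $\theta(p)=ip_j\Wh(p)$ for the $j$th
component of $u$. The difference quotient is at most $|k|\sup|\nabla\theta(p)|$,
where $p$ runs over the segment from $p_0$ to $p_1$.

\emph{Case} (C). We have $|\nabla\theta(p)|\le C\langle p\rangle^{-2s}$. On the
segment, Peetre's inequality gives
$\langle p\rangle^{-1}\le C\langle k\rangle\langle p_j\rangle^{-1}$ for $j=0,1$.
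Hence
\[
\Wh(p_1)\le C\langle k\rangle^{2s}\Wh(p_0),\qquad
|\nabla\theta(p)|\le C\langle k\rangle^{2s}\big(\Wh(p_0)\Wh(p_1)\big)^{1/2}.
\]
Thus $\|e_k\alpha\|_h\le C\langle k\rangle^s\|\alpha\|_h$, and by the
Cauchy--Schwarz inequality, \eqref{eq:app:form} is bounded by
$C\langle k\rangle^{2s+1}\|\alpha\|_h\|\beta\|_h$. We sum over $k$ and note that
$|a\alpha|_\lambda\le C|\alpha|_\lambda$. This proves both estimates, for all
$\eps\ge0$.

\emph{Case} (G). Now $|\nabla\theta(p)|\le C\langle p\rangle^2\Wh(p)$. Let
$\Lambda=4\sqrt{\log(1/\eps)}\ge4$ and $\Gamma(p)=\ee^{-|p|^2/16}$. The function
$\Gamma$ is the Fourier transform of a kernel bounded by $C\Wt$, so
\eqref{eq:schur} gives
\begin{equation}
\label{eq:app:flat}
\sum_\xi\Gamma(h\xi)|\hat\alpha(\xi)|^2\le C|\alpha|_\lambda^2.
\end{equation}

Suppose first that $h|k|\le1/\Lambda$. If $|p_0|\le\Lambda$, then $|p|^2$ varies
by a bounded amount on the segment, and $\langle p\rangle^2\le C\Lambda^2$ there.
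If $|p_0|>\Lambda$, then $|p-p_0|\le|p_0|/16$ and $\Gamma(p_0)\le\eps$, so that
\[
\langle p\rangle^2\Wh(p)\le C\ee^{-|p_0|^2/6}
\le C\eps\min\big(\Gamma(p_0),\Gamma(p_1)\big).
\]
In both cases,
\begin{align*}
\Wh(p_1)&\le C\Wh(p_0)+C\eps\Gamma(p_0),\\
|\nabla\theta(p)|&\le C\Lambda^2\big(\Wh(p_0)\Wh(p_1)\big)^{1/2}
+C\eps\big(\Gamma(p_0)\Gamma(p_1)\big)^{1/2}.
\end{align*}
By \eqref{eq:app:mult} and \eqref{eq:app:flat}, we obtain
$\|e_k\alpha\|_h\le C\|\alpha\|_{h,\eps}$. Similarly, \eqref{eq:app:form} is
bounded by $C|k|L(\eps)\|\alpha\|_{h,\eps}\|\beta\|_{h,\eps}$. These bounds can be
summed against the Fourier coefficients of $a$ and $u$.

If $h|k|>1/\Lambda$, we use only \eqref{eq:schur}. It gives
$\|e_k\alpha\|_h\le C|\alpha|_\lambda$, and it bounds \eqref{eq:app:form} by
$C|k||\alpha|_\lambda|\beta|_\lambda$. Since $\Lambda^2\le16J\log(1/h)$, we have
\[
\sum_{h|k|>1/\Lambda}|k|\big(|\hat a(k)|+|\hat u(k)|\big)
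\le C_J(h\Lambda)^{J+1}\le h^J\le\eps
\]
for $h\le h_0$. These modes therefore contribute at most $C\eps|\alpha|_\lambda$
to $\|a\alpha\|_h$, and at most $C\eps|\alpha|_\lambda|\beta|_\lambda$ to the
forms. Only $h_0$ depends on $J$.

\subsection{Proof of Lemma \ref{lem:corr}}
The kernel $W$ is even and has finite moments of all orders. For $\psi$ in a
bounded subset of $C^\infty$, Taylor's theorem therefore expands $W_h*\psi$ in
even powers of $h$, to any order and in every $C^l$ norm, with leading term
$\psi$. If $\psi$ is also bounded below by a positive constant, both
\eqref{eq:wF} and \eqref{eq:wE} satisfy
\[
w[\psi]=f'(\psi)+\sum_{j=1}^Jh^{2j}w_j[\psi]+O(h^{2J+2}),
\]
where the $w_j$ are smooth nonlinear differential operators.

We insert $\bar\rho=\rho+\sum_{j=1}^Jh^{2j}\rho^{(j)}$ into the flux
$\bar\rho(b-\nabla w[\bar\rho])$ and expand. The leading term is
$\rho b-\nabla\rho^\gamma$. The coefficient of $h^{2j}$ is
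\[
\rho^{(j)}b-\nabla\big(\gamma\rho^{\gamma-1}\rho^{(j)}\big)-\Phi_j,
\]
where $\Phi_j$ is smooth and depends only on $\rho,\rho^{(1)},\dots,\rho^{(j-1)}$.
We define $\rho^{(j)}$ recursively as the smooth solution of the linear, uniformly
parabolic problem
\[
\partial_t\rho^{(j)}+\nabla\cdot(\rho^{(j)}b)
-\Delta\big(\gamma\rho^{\gamma-1}\rho^{(j)}\big)=\nabla\cdot\Phi_j,\qquad
\rho^{(j)}(0)=0.
\]
Each $\rho^{(j)}$ has mean zero, so $\bar\rho$ is a positive probability density
for small $h$. By construction,
\[
\partial_t\bar\rho+\nabla\cdot\big(\bar\rho(b-\nabla w[\bar\rho])\big)
=\nabla\cdot\Xi,
\]
with $\Xi=O(h^{2J+2})$ in every $C^l$ norm. The lemma follows with
$R=-\Xi/\bar\rho$.

\end{document}
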